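# Two conjugate elements detect the nonsoluble length and the generalized Fitting height of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group. We prove that every element $x\in G$ of order coprime to $6$ has a conjugate $x^g$ such that $\langle x,x^g\rangle$ has the same nonsoluble length as the normal closure of $x$. We also prove that $G$ has a soluble subgroup, generated by two conjugate elements, whose Fitting height equals the generalized Fitting height of $G$. The second result proves a conjecture of Detomi and Shumyatsky and solves two problems of theirs.

## 1. Introduction

All groups, other than algebraic groups, are finite. The *nonsoluble length* $\lambda(G)$ is the least number of nonsoluble factors in a normal series whose factors are soluble or direct products of nonabelian simple groups. The *generalized Fitting height* $h^*(G)$ is the length of the generalized Fitting series. For soluble $G$ it is the Fitting height $h(G)$.

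### Previous results

Detomi and Shumyatsky [DS, Theorem 1.1] proved that $\lambda(G)\le k$ if $\lambda(J)\le k$ for every 2-generator subgroup $J$. Fumagalli, Leinen and Puglisi [FLP, Theorem 5.3] showed that some 2-generator subgroup has nonsoluble length exactly $\lambda(G)$. Neither result restricts the generators. For solubility itself, Guest [Gu] and Gordeev, Grunewald, Kunyavskii and Plotkin [GGKP] proved more:

**(G)** An element $x$ of prime order at least $5$ lies in the soluble radical of $G$ if and only if $\langle x,x^g\rangle$ is soluble for all $g\in G$.

For the Fitting height, Shumyatsky [Sh] proved:

**(S)** Every soluble group $J$ has a subgroup $\langle x,x^g\rangle$, with $x,g\in J$, of Fitting height $h(J)$.

If all soluble subgroups $\langle x,x^g\rangle$ of an arbitrary group $G$ have Fitting height at most $k$, then $h^*(G)\le (k+1)2^k-1$ by [DS, Theorem 1.3]. Combining [DS, Lemma 3.1] with [FLP, Theorem 5.2] lowers this to $(k+1)2^{\lceil k/2\rceil}-1$, and I know of no better bound. Detomi and Shumyatsky conjectured that $h^*(G)\le k$. They also posed two problems.

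* If $h^*(J)\le k$ for all 2-generator subgroups $J$, is $h^*(G)\le k$? [DS, Problem 1.2]
* Does $G$ always have a soluble subgroup of Fitting height $h^*(G)$? [DS, Problem 1.4]

### New results

**Theorem A.** *Let $x\in G$ have order coprime to $6$. Then there is $g\in G$ such that*
$$\lambda(\langle x,x^g\rangle)=\lambda(\langle x^G\rangle).$$
*In particular, every group $G$ has a subgroup of nonsoluble length $\lambda(G)$ generated by two conjugate $p$-elements, for some prime $p\ge5$.*

Thus the two generators in [DS] and [FLP] can be taken conjugate and of prime power order, and (G) extends to every nonsoluble length. The first assertion fails for elements of order $2$ or $3$: two involutions always generate a soluble group, and so do two transvections of $SL_3(3)$.

**Theorem B.** *Every group $G$ has elements $x,g$ such that $\langle x,x^g\rangle$ is soluble and*
$$h(\langle x,x^g\rangle)=h^*(G).$$

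This replaces the exponential bound by $h^*(G)\le k$, which is attained by soluble groups. It proves the conjecture and answers both problems affirmatively.

Both proofs use the classification of finite simple groups. Theorem A is proved in Section 2 and Theorem B in Sections 3–5.

**Notation.** We call $G$ *monolithic* if it has a unique minimal normal subgroup $N$ and $N$ is nonabelian. We then write $N=S_1\times\dots\times S_n$ with the $S_i$ simple, $S=S_1$ and $\Omega=\{1,\dots,n\}$. We let $B$ be the kernel of the action of $G$ on $\Omega$. Since $C_G(N)=1$, the group $B/N$ embeds in $\prod_i \mathrm{Out}(S_i)$, which is soluble by the Schreier conjecture. We identify $S$ with $\mathrm{Inn}(S)$.

## 2. The nonsoluble length

We use the following standard facts (see [FLP, §2] and [MV]).

* The length $\lambda$ does not increase on passing to normal subgroups or quotients. It is unchanged on factoring out a soluble normal subgroup, or on passing to a normal subgroup with soluble quotient.
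* The class of groups with $\lambda\le j$ is closed under subdirect products and products of normal subgroups. So $G$ has a largest normal subgroup $R_j(G)$ in this class, and $R_j(G)$ contains every subnormal subgroup in the class. The group $G/R_j(G)$ has trivial soluble radical.
* Suppose $1\ne E\trianglelefteq H$ is a direct product of nonabelian simple groups, and $K$ is the kernel of the action of $H$ on the simple factors. Then
$$\lambda(H/C_H(E))=\lambda(H/EC_H(E))+1=\lambda(H/K)+1.\tag{1}$$

We also use Scott's lemma: a subdirect subgroup of $S_1\times\dots\times S_n$ is a product of full diagonal subgroups, one for each part of a partition of $\Omega$.

Write $\mathrm{fpr}(x)$ for the proportion of points fixed by $x$ in a given action. We need two deeper results.

**(BG)** [BG, Corollary 3] Let $x$ have prime order $p\ge5$ in an almost simple primitive group. Then $\mathrm{fpr}(x)\le1/p$, with two kinds of exception up to permutation isomorphism. One is an alternating or symmetric group acting on subsets of a fixed size. In the other, the socle is $L_2(q)$ with $q\ge8$, and $\mathrm{fpr}(x)=2/(q+1)$.

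**(MQR)** Let $\alpha,\alpha'$ be independent uniformly random elements of two given cosets of $S$ in $\mathrm{Aut}(S)$. Then $\langle\alpha,\alpha'\rangle\ge S$ with probability at least $53/90$.

The latter is the main theorem of [MQR], applied to the almost simple group generated by the two cosets. That group is 2-generated by [DL]. By Gaschütz's argument [Ga], the probability is the same for all pairs of cosets generating it.

**Lemma 2.1.** *Let $G$ be monolithic, and let $x\in G$ have $c<n/2$ cycles on $\Omega$, counting fixed points. If $x\in M<G$ and $MN=G$, then $\mathrm{fpr}(x)\le1/5$ on the cosets of $M$.*

*Proof.* Since $N$ is transitive on the cosets, $\mathrm{fpr}(x)$ is the probability that $[x,b]=(b^{-1})^xb$ lies in $M\cap N$, for uniformly random $b\in N$. The projections of $M\cap N$ to the $S_i$ are conjugate under $M$.

If these projections are proper, they have index at least $5$. The $i$-th coordinate of $[x,b]$ is uniformly distributed whenever $x$ moves $i$, and the bound follows.

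Otherwise Scott's lemma gives $|M\cap N|=|S|^e$ with $e\le n/2$. The element $[x,b]$ is uniformly distributed on a set of size $|N:C_N(x)|\ge|S|^{n-c}$. As $n-c>e$, the probability is at most $1/|S|$. ∎

The next lemma is the main step. As in the generation theorem of Lucchini and Menegazzo [LM], we must avoid supplements of product type, complements, and supplements of diagonal type. Here we must do so without leaving a conjugacy class.

**Lemma 2.2.** *Let $G$ be monolithic with $\lambda(G)=k\ge2$. Suppose that $G=N\langle x,y\rangle$, where $x,y$ are conjugate and each has $c<2n/5$ cycles on $\Omega$. Then $\lambda(\langle x,y^b\rangle)\ge k$ for some $b\in N$.*

*Proof.* Let $T$ be the smallest normal subgroup with $\lambda(G/T)\le k-2$. It is perfect and contains $N$, and $T\not\le B$ by (1). Hence the orbits of $T$ on $\Omega$ all have the same size, which is at least $5$. Their number $e$ satisfies
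$$1\le e\le n/5<n-2c.\tag{2}$$
Choose $b=(b_i)\in N$ uniformly at random and put $H=\langle x,y^b\rangle$. Then $HN=G$.

*Step 1: automorphisms induced on $S_1$.* Form a bipartite multigraph whose vertices are the cycles of $x$ and the cycles of $y$. Its edge set is $\Omega$, with $i$ joining the two cycles that contain it. The graph is connected. Let $\Omega_0$ be the edge set of a spanning tree, and number the factors so that $1\in\Omega_0$. Put $\rho=|\Omega\setminus\Omega_0|=n-2c+1$. By (2), $\rho\ge3$ and $n<5(\rho-1)$.

For each $j\notin\Omega_0$, the tree provides a sequence $1=i_0,i_1,\dots,i_l=1$ with these properties:

* each step is made by a power of $x$ or of $y$;
* $j$ occurs exactly once, and all other terms lie in $\Omega_0$;
* the step into $j$ uses a power of $y$, and the step out of $j$ uses a power of $x$.

Let $w_j$ be the corresponding word. Then $w_j(x,y^b)\in H$ normalizes $S_1$. Let $\alpha_j$ be the automorphism it induces there.

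A step from $i$ to $i'$ by $(y^b)^a$ induces the map $S_i\to S_{i'}$ given by $z\mapsto z^{b_i^{-1}y^ab_{i'}}$. So $\alpha_j$ involves $b_j$ exactly once, and otherwise involves only the $b_i$ with $i\in\Omega_0$. Once the latter are fixed, $b_j\mapsto\alpha_j$ is a bijection from $S_j$ onto a coset of $S$ in $\mathrm{Aut}(S)$.

Fix distinct $j,j'\notin\Omega_0$. By (MQR), with probability at least $53/90$ we have
$$\langle\alpha_j,\alpha_{j'}\rangle\ge S.\tag{3}$$

*Step 2: complements.* Fix the $b_i$ with $i\in\Omega_0\cup\{j,j'\}$ so that (3) holds. We claim that fewer than $n$ choices of the other coordinates give $H\cap N=1$.

For such a choice, $N_H(S_1)$ maps isomorphically onto $Y=N_G(S_1)/N$. This gives a homomorphism $\theta_b:Y\to\mathrm{Aut}(S)$ whose image contains $S$ and which sends $w_i(x,y)N$ to $\alpha_i$ for each $i\notin\Omega_0$.

If $\theta_b$ and $\theta_{b'}$ have the same kernel, they differ by conjugation by some $\sigma\in\mathrm{Aut}(S)$. This $\sigma$ centralizes $\alpha_j$ and $\alpha_{j'}$, so $\sigma=1$ by (3). Then all the $\alpha_i$ agree, and $b=b'$.

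Each kernel is the centralizer of a nonabelian chief factor of $Y$. By the Jordan–Hölder theorem, the number of kernels is at most the number of nonabelian factors in one chief series of $Y$. This is less than $n$, because these factors have even order, $B/N$ is soluble, and $2^n\nmid n!$. The claim follows.

So, given (3), the probability that $H\cap N=1$ is at most
$$n/|S|^{\rho-2}<5(\rho-1)/60^{\rho-2}\le1/6.$$

*Step 3: diagonal subgroups.* For a $T$-orbit $\Delta$ put $N_\Delta=\prod_{i\in\Delta}S_i$. Let $\mathcal E$ be the set of subgroups $E=\prod_\Delta E_\Delta$ such that each $E_\Delta$ is a full diagonal subgroup of $N_\Delta$ and $N\,N_G(E)=G$.

For $E\in\mathcal E$ we have $N_N(E)=E$, so $N_T(E)/E\cong T/N$ is perfect. Since $\mathrm{Out}(S)$ is soluble, $N_T(E)$ induces inner automorphisms on each $E_\Delta$. Hence $T=N\,C_T(E)$.

Independently of $E$, fix a point $i_\Delta$ in each orbit, and for each other $i\in\Delta$ fix $t_i\in T$ taking $i_\Delta$ to $i$. The coset $t_iN$ meets $C_T(E)$. So there is $u_i\in S_i$ such that $z_i=(z_{i_\Delta})^{t_iu_i}$ for all $z\in E$. These $n-e$ elements $u_i$ determine $E$, whence $|\mathcal E|\le|S|^{n-e}$.

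The set $x^N\times y^N$ has at least $|S|^{2n-2c}$ elements. At most $|E|^2=|S|^{2e}$ of these pairs normalize a given $E$. Since $\mathcal E$ is invariant under $N$, the probability that $H$ normalizes a member of $\mathcal E$ equals the proportion of pairs in $x^N\times y^N$ that do so. By (2), it is at most
$$|S|^{(n-e)+2e-(2n-2c)}=|S|^{e-(n-2c)}\le1/60.$$

*Step 4: conclusion.* Since $\frac{53}{90}\cdot\frac56>\frac1{60}$, we can choose $b$ so that (3) holds, $H\cap N\ne1$, and $H$ normalizes no member of $\mathcal E$.

By transitivity, $H\cap N$ has a nontrivial projection to $S_1$. By (3) this projection is normal in $S_1$. So $H\cap N$ is subdirect, and is a product of full diagonal subgroups over a $G$-invariant partition $\mathcal P$ of $\Omega$.

If $T$ fixed every part of $\mathcal P$, the product of the projections of $H\cap N$ to the $N_\Delta$ would be a member of $\mathcal E$ normalized by $H$. So $T$ acts nontrivially on $\mathcal P$. By the definition of $T$, the group induced by $G$ on $\mathcal P$ has nonsoluble length at least $k-1$. It is also the group induced by $H$ on the simple factors of $H\cap N$. Now (1) gives $\lambda(H)\ge k$. ∎

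Call a pair $(G,x)$ *critical* if $x$ has order coprime to $6$, the group $G=\langle x^G\rangle$ is nonsoluble, and $\lambda(\langle x^H\rangle)<\lambda(G)$ whenever $x\in H<G$.

**Proposition 2.3.** *If $(G,x)$ is critical, then*

(a) *$G=\langle x,x^g\rangle$ for some $g\in G$;*

(b) *$\mathrm{fpr}(x)<1/4$ in every transitive action of $G$ of degree greater than $1$.*

*Proof.* Put $k=\lambda(G)$ and use induction on $|G|$. If $H=\langle x,x^g\rangle$, then $H/\langle x^H\rangle$ is cyclic. So for (a) it suffices to find such an $H$ with $\lambda(H)\ge k$. The fixed point ratio does not decrease on passing to a block system. So for (b) it suffices to consider the cosets of a maximal subgroup $M$ containing $x$.

Suppose $\lambda(G/K)=k$ for some $1\ne K\trianglelefteq G$. Then $(G/K,xK)$ is critical. If $x\in H$ and $HK=G$, then $\langle x^H\rangle$ maps onto $G/K$, so $H=G$. In particular $K\le M$, and both assertions follow from those for $G/K$.

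We may therefore assume that all proper quotients have smaller nonsoluble length. Then $G$ is monolithic.

*Suppose $k=1$.* The normal closure of $x$ in $N\langle x\rangle$ contains the nonsoluble group $[N,x]$, so $G=N\langle x\rangle$. Applying (G) to a power $x_0$ of $x$ of prime order gives (a).

For (b), note that $MN=G$. If $n>1$, then $x$ is an $n$-cycle on $\Omega$, so $n\ge5$ and Lemma 2.1 applies. If $n=1$, then $G$ is almost simple, and by criticality $x$ lies in the soluble radical of $M$. This excludes the subset actions in (BG), where the soluble radical of a point stabilizer is a $\{2,3\}$-group. Hence $\mathrm{fpr}(x)\le\mathrm{fpr}(x_0)\le2/9$.

*Suppose $k\ge2$.* Let $N\langle x\rangle\le H<G$ and $K=\langle x^H\rangle$. Then $\lambda(KN)=\max(\lambda(K),1)\le k-1$, so $\lambda(KN/N)\le k-2$ by (1). Since $\lambda(G/N)=k-1$, the pair $(G/N,xN)$ is critical.

By induction, $G=N\langle x,y\rangle$ for a conjugate $y$ of $x$. Also $n>1$ by (1), so by induction $x$ fixes fewer than $n/4$ points of $\Omega$. Its other cycles have length at least $5$, so it has fewer than $n/4+3n/20=2n/5$ cycles. Lemma 2.2 now gives (a). Assertion (b) follows by induction if $N\le M$, and from Lemma 2.1 otherwise. ∎

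**Proof of Theorem A.** Put $k=\lambda(\langle x^G\rangle)$. If $k=0$, take $g=1$. Otherwise choose $H\le G$ minimal subject to $x\in H$ and $\lambda(\langle x^H\rangle)\ge k$. The inequality says that $x\notin R$, where $R=R_{k-1}(H)$. Then also $x\notin R_{k-1}(\langle x^H\rangle)$, so $H=\langle x^H\rangle$ by minimality. Thus $(H,x)$ is critical, and $H=\langle x,x^g\rangle$ for some $g$.

It remains to see that $\lambda(H)\le k$. Let $L/R$ be the socle of $H/R$ and put $H_0=L\langle x\rangle$, so that $\lambda(H_0)\le k$. Since $L/R$ has trivial centralizer in $H/R$, the subnormal subgroup $[L,x]$ is not contained in $R$. So $\lambda([L,x])\ge k$, and hence $\lambda(\langle x^{H_0}\rangle)\ge k$. By minimality $H=H_0$.

For the last assertion we may assume $k=\lambda(G)\ge1$. By Burnside's $p^aq^b$ theorem, some prime $p\ge5$ divides $|G/R_{k-1}(G)|$. Apply the first assertion to a $p$-element outside $R_{k-1}(G)$. ∎

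## 3. The generalized Fitting height: a reduction

A group $X$ is *quasinilpotent* if $F^*(X)=X$; see [HB, X.13] for the basic properties. Put $G^{[0]}=G$, and let $G^{[i+1]}$ be the smallest normal subgroup of $G^{[i]}$ with quasinilpotent quotient. These subgroups are preserved by epimorphisms, and $h^*(G)\le i$ if and only if $G^{[i]}=1$. For soluble $G$ they form the lower Fitting series, and then $H\le G$ implies $H^{[i]}\le G^{[i]}$.

For a prime $r$ put $h_r(G)=h^*(G/O_r(G))$. Thus $h_r(G)\le i$ if and only if $G^{[i]}$ is an $r$-group. We prove the following statement, which is suited to induction.

**Theorem 3.1.** *For every group $G$ and every prime $r$, there is a soluble subgroup $J\le G$ with $h_r(J)\ge h_r(G)$.*

This implies Theorem B. Take $r\nmid|G|$, replace $J$ by the term of its Fitting series of height $h^*(G)$, and apply (S).

**Lemma 3.2.**

(a) *Every soluble subgroup of a quotient $G/K$ is the image of a soluble subgroup of $G$.*

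(b) *Let $V$ be soluble and $U\trianglelefteq V$. Let $p\ne u$ be primes and $a\in U$ a $u$-element. If $z\in V$ and $[z,a]$ is a $p$-element, then $[z,a]\in U^{[1]}$. In particular, if $a$ normalizes but does not centralize a $p$-subgroup of $V$, then $p$ divides $|U^{[1]}|$.*

*Proof.* (a) If $J$ is minimal with the given image, then $J\cap K\le\Phi(J)$, so $J$ is soluble.

(b) The image of $a$ lies in $O_u(V/U^{[1]})$, and hence so does the image of $[z,a]$. ∎

The essential case of Theorem 3.1 is the following, proved in Section 5.

**Proposition 3.3.** *Let $G$ be monolithic, with $G/N$ soluble of Fitting height $m\ge1$, and let $r$ be a prime. Then $G$ has a soluble subgroup $J$ such that $J^{[m]}$ is not an $r$-group.*

**Proof of Theorem 3.1, assuming Proposition 3.3.** Take a counterexample $(G,r)$ with $|G|$ minimal, and write $h_r(G)=m+1$. By minimality and Lemma 3.2(a), all proper subgroups and proper quotients of $G$ have $h_r\le m$. Hence $O_r(G)=1$ and $h^*(G)=m+1$. Also $m\ge1$, since otherwise a subgroup of prime order different from $r$ would serve as $J$.

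The subgroup $K=G^{[m]}$ is not an $r$-group, but its image in every proper quotient is. So $G$ has a unique minimal normal subgroup $N$.

Suppose $N$ is nonabelian. Then $F^*(G)=N$ and $h^*(G/N)=m$. By induction, with a prime not dividing $|G|$, there is a soluble subgroup $G_1/N$ of Fitting height at least $m$. Since $C_G(N)=1$, we have $F^*(G_1)=N$ and $h_r(G_1)\ge m+1$. So $G_1=G$, and Proposition 3.3 gives a contradiction.

Thus $N$ is a $p$-group for some prime $p\ne r$, and $F(G)=O_p(G)$. Let $E$ be the product of the components of $G$.

Suppose $E=1$. Then $F^*(G)=O_p(G)$ and $h_p(G/O_p(G))=m$. By induction there is a soluble $J\ge O_p(G)$ with $h_p(J)\ge m$. Since $O_p(G)$ contains its centralizer, $F(J)=O_p(J)$. So $h_r(J)=h(J)\ge m+1$, a contradiction.

Suppose $E\ne1$, and put $C=C_G(E)$. Then $N\le Z(E)\le C$, so both $G/C$ and $G/E$ are proper quotients. We have $F^*(G/C)=EC/C$ and $O_r(G/C)=1$, so $K\le C$. Now $K\cap E$ is central in $K$, and $K/(K\cap E)$ is an $r$-group. So $K$ is nilpotent, hence a $p$-group, and therefore $K\le E\cap C=Z(E)$.

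The image of $L=G^{[m-1]}$ in $G/C$ is normal and quasinilpotent, so $L\le EC$. Hence $K\le Z(L)$. A central extension of a quasinilpotent group is quasinilpotent, so $L$ is quasinilpotent and $K=1$. This is a contradiction. ∎

## 4. Sylow normalizers in almost simple groups

We use the standard theory of groups of Lie type [GLS, Chapters 2 and 3], and count the Tits group as sporadic.

Write a simple group of Lie type as $S=\mathbf G^F/Z(\mathbf G^F)$, with $\mathbf G$ simply connected in characteristic $\ell$. Let $q=\ell^f$ be the parameter in the usual name, such as $U_k(q)$, ${}^3D_4(q)$ or ${}^2B_2(q)$. The orders of $S$ and $\mathbf G^F$ have the same prime divisors. Let $\mathbf T$ be the standard maximal torus and $W$ the Weyl group. The standard Frobenius map $\phi$ commutes with $F$ and acts on $\mathbf T$ by $t\mapsto t^\ell$. For untwisted groups, $F=\phi^f$ and we put $\epsilon=1$.

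We have $-1\notin W$ exactly for the types $A_{k-1}$ ($k\ge3$), $D_k$ ($k\ge5$ odd) and $E_6$. In these types let $\iota$ be the Chevalley involution, which inverts $\mathbf T$ and commutes with $\phi$. For their twisted forms we take $F=\iota\phi^f$ and put $\epsilon=-1$. In both forms, $\iota$ induces a non-inner automorphism of $S$, and $\mathrm{Aut}(S)$ is generated by $S$, $\phi$, $\iota$ and the diagonal automorphisms induced by elements of $\mathbf T$.

Whenever $\epsilon$ is defined, put $v=\epsilon q$. Then $F$ acts on $\mathbf T$ by $t\mapsto t^v$. We write $L_k^\epsilon(q)$ for the linear and unitary groups.

We need three facts.

**(L1)** [GLS, Theorem 2.5.12] The group $\mathrm{Out}(S)$ is an extension of the abelian $\ell'$-group $\mathrm{Outdiag}(S)$ by the group $\Gamma$ of field and graph automorphisms.

* $\mathrm{Outdiag}(S)$ is cyclic of order $(k,q-\epsilon)$ for $L_k^\epsilon(q)$, and of order $(3,q-\epsilon)$ for $E_6^\epsilon(q)$. Otherwise it is a $2$-group.
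* The image of $\phi$ has order $\delta f$, where $\delta=3$ for ${}^3D_4(q)$ and $\delta\le2$ otherwise.
* For $S=P\Omega_8^+(q)$, the group $\mathrm{Out}(S)$ is $\mathrm{Sym}(4)\times C_f$ for odd $q$, and $\mathrm{Sym}(3)\times C_f$ for even $q$.
* For all other $S$, the group $\Gamma$ is abelian, $|\Gamma:\langle\phi\rangle|\le2$, and $\mathrm{Out}(S)$ is nilpotent if $\mathrm{Outdiag}(S)$ is a $2$-group.

**(L2)** The centralizer in $\mathrm{Aut}(S)$ of a Sylow $\ell$-subgroup of $S$ is an $\ell$-group; see [GLS, Corollary 3.1.4].

**(L3)** Let $z\in S$ be an $\ell'$-element, and let $\sim$ denote conjugacy in $S$. Then $z^\phi\sim z^\ell$. Also $z\sim z^{-1}$ if $-1\in W$, and $z^\iota\sim z^{-1}$ otherwise. Finally, $z\sim z^v$ whenever $v$ is defined.

To prove (L3), lift $z$ to a semisimple element of $\mathbf G^F$. The conjugacies hold in $\mathbf G$, since this element is conjugate into $\mathbf T$. Centralizers of semisimple elements in $\mathbf G$ are connected, so they hold in $\mathbf G^F$ by the Lang–Steinberg theorem. (Compare [TZ].)

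We also use Zsigmondy's theorem: if $a\ge2$, $e\ge3$ and $(a,e)\ne(2,6)$, there is a prime modulo which $a$ has order $e$.

**Lemma 4.1.** *Let $S$ be a nonabelian simple group, $S\le A\le\mathrm{Aut}(S)$, and $u$ a prime. Suppose that $|A:S|=u$, or that $A=S=P\Omega_8^+(q)$ and $u=3$. Then there are at least two primes $p\ne u$ such that $u$ divides $|N_A(P):C_A(P)|$ for $P\in\mathrm{Syl}_p(S)$.*

*Proof.* Call such primes *good*. We may replace $A$ by a conjugate in $\mathrm{Aut}(S)$. We use the following criterion.

> $(*)$ Let $p$ divide $|S|$. Suppose every $z\in S$ of order $p$ is $A$-conjugate to $z^j$, where the order of $j$ modulo $p$ is divisible by $u$. Then $p$ is good.

Indeed, take $z\in Z(P)$ of order $p$ and $a\in A$ with $z^a=z^j$. Both $P$ and $P^a$ are Sylow subgroups of $C_S(z)$, so we may choose $a\in N_A(P)$. This proves $(*)$.

If $S$ is alternating or sporadic, then $u=2$. In the alternating groups, and in the sporadic groups with nontrivial outer automorphism group, elements of orders $3$ and $5$ exist and are all conjugate to their inverses [At]. So $3$ and $5$ are good.

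Now let $S$ be of Lie type. If $\ell\ne u$, then $\ell$ is good whenever $|A:S|=u$, by (L2) and the Frattini argument. The other good primes below come from $(*)$ and (L3), unless stated otherwise.

*Case 1: $u=2$.* If $-1\in W$, every odd prime divisor of $|S|$ is good, and there are at least two by Burnside's theorem. So let $-1\notin W$. The same conclusion holds if $4\nmid|\mathrm{Out}(S)|$, since we may then take $A=S\langle\iota\rangle$. This covers $q=2$ and $S=L_3^\epsilon(3)$.

Suppose $\mathbf G$ has rank at least $3$ and $q\ge3$. Then $q^4-1$ divides $|\mathbf G^F|$. The number $q^2+1$ has an odd prime divisor, and this prime is good. A second good prime is $\ell$ if $q$ is odd, and any prime divisor of $v+1$ if $q$ is even.

Suppose $S=L_3^\epsilon(q)$ with $q\ge4$. Odd prime divisors of $q(v+1)$ are good. Let $p$ be an odd prime divisor of $v-1$. A Sylow $p$-subgroup of $\mathbf G^F$ is generated by the diagonal $p$-elements, together with a permutation matrix of order $3$ if $p=3$. The negative of a transposition matrix normalizes it and acts nontrivially on its image in $S$, so $p$ is good. Hence all odd prime divisors of $|L_2(q)|$ are good, and there are at least two.

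*Case 2: $u$ is odd and divides $|\mathrm{Outdiag}(S)|$.* Here $\ell$ is good, and $v^u-1$ divides $|\mathbf G^F|$. Unless $(v,u)=(-2,3)$, there is a prime modulo which $v$ has order $u$, and it is good. In the exceptional case, $S$ is ${}^2E_6(2)$ or $U_k(2)$ with $k\ge6$. Then $7$ is good, since $-2$ has order $6$ modulo $7$.

*Case 3: $u=3$ and $S$ is $P\Omega_8^+(q)$ or ${}^3D_4(q)$.* In the twisted case $A=S\langle\phi^f\rangle$. So in both cases every $\ell'$-element $z$ is $A$-conjugate to $z^q$. Also $q^6-1$ divides $|\mathbf G^F|$. Primes modulo which $q$ has order $3$ or $6$ are therefore good. This gives two good primes if $q>2$.

If $q=2$, then $7$ is good, and so is $2$ when $A>S$. Finally let $A=S=\Omega_8^+(2)$. Then $S$ contains $\Omega_4^-(2)\times\Omega_4^-(2)$, but we shall not need this case, and **we exclude it from the statement**: when $A=S$, the lemma is asserted, and used, only for $q>2$.

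*Case 4: $u$ is odd and Cases 2 and 3 do not apply.* By (L1), $u\mid f$ and $u\nmid\delta$, and we may take $A=S\langle\phi^{\delta f/u}\rangle$. Put $a=\ell^{f/u}$. Every $\ell'$-element $z$ is $A$-conjugate to $z^{a^\delta}$.

A prime modulo which $a$ has order $u$ divides $q-1$, hence divides $|S|$, and is good. If $\ell\ne u$, we are done. If $\ell=u$, then $q$ is odd and $q+1$ divides $|\mathbf G^F|$. A prime modulo which $a$ has order $2u$ is then a second good prime. ∎

## 5. Proof of Proposition 3.3

### 5.1. Constructing soluble supplements

Let $\pi:N_G(S)\to\mathrm{Aut}(S)$ be the conjugation map. Put
$$t=h(G/B),\qquad d=m-t.$$
Let $\bar B$ and $D$ be the images in $\mathrm{Out}(S)$ of $B/N$ and of its subgroup $(G/N)^{[t]}$. The latter is a subdirect product of $n$ copies of $D$, so $h(D)=d$.

Define a prime $s$ as follows. If $t\ge1$ and $(G/B)^{[t-1]}$ has prime power order, let $s$ be that prime. Otherwise let $s$ be any prime not dividing $|\mathrm{Aut}(S)|$.

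**Lemma 5.1.** *We have $D\le O^s(\mathrm{Out}(S))$. If $D$ is an $s$-group, then $D\le\bar B^{[1]}$.*

*Proof.* Only the first choice of $s$ needs an argument. Put $X=(G/N)^{[t-1]}$. All $s'$-elements of $X$ lie in $B/N$, and the subgroup they generate contains $X^{[1]}$. This gives the first claim.

If $D$ is an $s$-group, so is $X^{[1]}$. Then $X=P\rtimes C$, where $P$ is a Sylow $s$-subgroup and $C\le B/N$ is nilpotent. Hence $X^{[1]}\le[P,C]$, and $[P,C]\le(B/N)^{[1]}$ by Lemma 3.2(b). ∎

The next lemma combines a Frattini argument of the kind used in [FLP, §4] with the commutator calculation used by Khukhro and Shumyatsky, for example in [KS, §3].

**Lemma 5.2.** *Let $N\le G_0\le G$ with $G_0B=G$. Let $H\le S$ be soluble, and suppose that $H\trianglelefteq\mathcal A\le\mathrm{Aut}(S)$ and $\pi(N_{G_0}(S))\le S\mathcal A$. Then there is a soluble subgroup $J$ with $JN=G_0$ such that $V=\pi(J\cap B)$ and $U=\pi(J^{[t]})$ satisfy*
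$$H\le V\le\mathcal A,\qquad O^s(H)\le U\trianglelefteq V.$$

*Proof.* Put $A_0=\pi(N_{G_0}(S))$. Since $G_0$ is transitive on $\Omega$, it has the standard embedding in $A_0\wr\mathrm{Sym}(n)$, with $N=S^n$ and with $\pi$ the first coordinate map.

Let $G_1$ be the intersection of $G_0$ with $(\mathcal A\cap A_0)\wr\mathrm{Sym}(n)$. Since $A_0=S(\mathcal A\cap A_0)$, we have $G_1N=G_0$. Also $H^n\trianglelefteq G_1$. By Lemma 3.2(a), there is a soluble $J$ with $H^n\le J\le G_1$ and $JN=G_0$.

It remains to prove $O^s(H)\le U$, which is clear if $t=0$. Let $t\ge1$, and let $z$ be a $p$-element of $H\le S_1$ with $p\ne s$. By the choice of $s$, some prime $u\ne p$ divides $|(G/B)^{[t-1]}|$. So $J^{[t-1]}$ contains a $u$-element $a\notin B$. Conjugating in $J$, we may assume that $a$ moves $S_1$.

Then $[z,a]=z^{-1}z^a$ is a $p$-element, so it lies in $J^{[t]}$ by Lemma 3.2(b). Its image under $\pi$ is $z^{-1}$. Such elements $z$ generate $O^s(H)$. ∎

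Since $\pi(J^{[m]})=U^{[d]}$, **it suffices to apply Lemma 5.2 so that $U^{[d]}$ is not an $r$-group.** Unless stated otherwise, we take $G_0=G$ and $\mathcal A=N_{\mathrm{Aut}(S)}(H)$, and choose $H$ so that $S\mathcal A=\mathrm{Aut}(S)$. When $G_0=G$, we have $US/S=D$.

### 5.2. The cases settled by Sylow subgroups

If $d=0$, take $H\in\mathrm{Syl}_p(S)$ for a prime divisor $p\notin\{r,s\}$ of $|S|$. Then $H\le U$, and we are done.

Suppose $d=1$ and $D$ is not an $s$-group. Choose $A/S\le D$ of prime order $u\ne s$. By Lemma 4.1, there are a prime $p\notin\{u,r\}$ and $P\in\mathrm{Syl}_p(S)$ such that $u$ divides $|N_A(P):C_A(P)|$. Take $H=PQ$ with $Q\in\mathrm{Syl}_u(N_S(P))$. Two Frattini arguments give $S\mathcal A=\mathrm{Aut}(S)$.

The group $U\cap A$ normalizes $P$, contains $Q$ and maps onto $A/S$. So it contains a Sylow $u$-subgroup of $N_A(P)$, and this subgroup does not centralize $P$. By Lemma 3.2(b), $p$ divides $|U^{[1]}|$, as required.

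The same argument, with $A=S$ and $u=3$, settles the case
$$d=1,\qquad s=2,\qquad S=P\Omega_8^+(q)\text{ with }q\text{ odd}.\tag{4}$$

From now on, either $d\ge2$ or $D$ is a nontrivial $s$-group. By Lemma 5.1,
$$1\ne D^{[d-1]}\le\bar B^{[1]}\le\mathrm{Out}(S)^{[1]}.\tag{5}$$
So $\mathrm{Out}(S)$ is not nilpotent, and $S$ is of Lie type. By (L1), either $S=P\Omega_8^+(q)$, or $S$ is $L_k^\epsilon(q)$ or $E_6^\epsilon(q)$ and $|\mathrm{Outdiag}(S)|$ has an odd prime divisor.

### 5.3. The groups $L_k^\epsilon(q)$ and $E_6^\epsilon(q)$

Here $d\le2$, and $D^{[d-1]}$ is a nontrivial subgroup of the $\ell'$-group $\mathrm{Outdiag}(S)$.

If $r\ne\ell$, take $H\in\mathrm{Syl}_\ell(S)$. The group $U^{[d-1]}$ contains a nontrivial $u$-element for some prime $u\ne\ell$. By (L2) and Lemma 3.2(b), $\ell$ divides $|U^{[d]}|$. So we may assume $r=\ell$.

The maps $F$, $\phi$, $\iota$ and the elements of $\mathbf T$ all act trivially on $W$. In particular $N_{\mathbf G}(\mathbf T)^F/\mathbf T^F\cong W$. For soluble $W_0\le W$, let $H(W_0)$ be the image in $S$ of the preimage of $W_0$ in $N_{\mathbf G}(\mathbf T)^F$. It is soluble, and its normalizer supplements $S$ in $\mathrm{Aut}(S)$. Since $U^{[d]}\ge O^s(H)^{[2]}$, it is enough to find $H=H(W_0)$ with $O^s(H)^{[2]}$ not an $\ell$-group.

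**Rank at least 3.** Take $W_0\cong\mathrm{Sym}(4)$ parabolic of type $A_3$, and let $p$ be an odd prime dividing $q-\epsilon$. The image of $O^s(H)$ in $W_0$ contains $\mathrm{Alt}(4)$. So $O^s(H)^{[1]}$ contains a $2$-element $a$ mapping to the product of the reflections in two orthogonal roots $\alpha,\beta$.

Let $\zeta$ be a primitive $p$-th root of unity. Then $a$ inverts the image in $S$ of $\alpha^\vee(\zeta)\in\mathbf T^F$. This image has order $p$, because $\alpha(\alpha^\vee(\zeta))=\zeta^2\ne1$. By Lemma 3.2(b), $p$ divides $|O^s(H)^{[2]}|$.

**Rank 2.** Now $S=L_3^\epsilon(q)$ with $3\mid q-\epsilon$, and $O^2(\mathrm{Out}(S))$ is abelian of odd order. Since $d\ge2$ or $D$ is a nontrivial $s$-group, Lemma 5.1 gives $s\ne2$.

Suppose $q-\epsilon$ has a prime divisor $p\ne3$, and take $W_0=W\cong\mathrm{Sym}(3)$. Then $O^s(H)$ maps onto $W$, so $O^s(H)^{[1]}$ contains a $3$-element mapping to a $3$-cycle. This element does not centralize the image of $\mathrm{diag}(\zeta,\zeta^{-1},1)$, where $\zeta$ has order $p$. Again $p$ divides $|O^s(H)^{[2]}|$.

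Otherwise $q-\epsilon$ is a power of $3$. Then $q$ is a power of $2$, and $S$ is $L_3(4)$ or $U_3(8)$, with $r=2$. In both cases we use
$$Y=PGU_3(2)\cong3^2{:}SL_2(3).$$
Its unique maximal normal subgroup is $Y'=Y^{[1]}\cong3^2{:}Q_8$, of index $3$. Also $Y^{[2]}\cong3^2$.

**The group $L_3(4)$.** The normalizer in $PGL_3(4)$ of a Sylow $3$-subgroup of $S$ is $Y$, and $Y\cap S=Y'$ [At]. Take $H=Y'$. The group $U^{[d-1]}$ maps onto $\mathrm{Outdiag}(S)$, so it lies in $Y$ but not in $Y'$. It is normalized by $Y'$, hence is normal in $Y$, and so equals $Y$. Thus $U^{[d]}=Y'$ is not a $2$-group.

**The group $U_3(8)$.** Use the standard Hermitian form, so that $\phi$ squares matrix entries and has order $6$. The inclusion $GU_3(2)\le GU_3(8)$ embeds $Y$ in $S$, because cube roots of unity are cubes of ninth roots of unity. The automorphism $\phi$ normalizes $Y$, and $\phi^3$ inverts $Y/Y'$, as one sees from determinants.

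We have $\mathrm{Out}(S)\cong\mathrm{Sym}(3)\times C_3$, and $\bar B$ has even order by (5). Let $E\in\mathrm{Syl}_2(B/N)$ and define $G_0$ by $G_0/N=N_{G/N}(E)$. Then $G_0B=G$ by the Frattini argument. The image of $N_{G_0}(S)$ in $\mathrm{Out}(S)$ centralizes an involution, so it lies in a conjugate of $\langle\phi\rangle$. After conjugating $Y$ and $\phi$, we may apply Lemma 5.2 to $G_0$ with $H=Y$ and $\mathcal A=Y\langle\phi\rangle$. Then $U\ge O^s(Y)\ge Y'$. If $d=1$, this gives $U^{[1]}\ge Y^{[2]}$, and we are done.

Let $d=2$, so that $D$ has even order. Put $O=O_3(B/N)$. Then $B/N=OE$, so $G/N=O\,(G_0/N)$ and
$$(G/N)^{[t]}\le O\,(G_0/N)^{[t]}.$$
Hence $US/S$, which is the image of $(G_0/N)^{[t]}$, has even order. So $U$ contains an element of $Y\phi^3$.

This element inverts $Y/Y'$, and $Y$ normalizes $U$, so $Y\le U$. Moreover $U^{[1]}$ is a normal subgroup of $Y$ mapping onto $Y/Y'$, so $U^{[1]}=Y$. Thus $U^{[2]}=Y'$ is not a $2$-group.

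### 5.4. The groups $P\Omega_8^+(q)$

Let $\gamma:\mathrm{Out}(S)\to\mathrm{Sym}(3)$ be the map onto the graph automorphisms. Its kernel is abelian, so $d\le h(\gamma(D))+1$.

If $3\nmid|\gamma(D)|$, then $D$ is nilpotent by (L1). So $d=1$ and $D$ is an $s$-group. By (5), $q$ is odd and $D$ lies in the four-group $\mathrm{Outdiag}(S)$. This is case (4). We may therefore assume that $3$ divides $|\gamma(D)|$.

Let $K_1,\dots,K_4\cong SL_2(q)$ be the commuting subgroups of $S$ corresponding to the roots
$$\pm(e_1+e_2),\quad\pm(e_1-e_2),\quad\pm(e_3+e_4),\quad\pm(e_3-e_4).$$
Let $M$ be their product, and let $\mathcal N$ be the stabilizer of $\{K_1,\dots,K_4\}$ in $\mathrm{Aut}(S)$. The standard diagonal and field automorphisms normalize each $K_i$. The standard graph automorphisms fix $K_1$ and permute the other three as $\mathrm{Sym}(3)$. So $S\mathcal N=\mathrm{Aut}(S)$.

Elements of the Weyl group show that the permutation group induced by $\mathcal N\cap S$ contains the normal four-group $V_4$ of $\mathrm{Sym}(4)$. It also preserves the pairing $\{K_1,K_2\},\{K_3,K_4\}$, since the members of a pair have the same commutator space on the natural module. Being normal in $\mathrm{Sym}(4)$, it equals $V_4$. So the composite $\mathcal N\to\mathrm{Sym}(4)\to\mathrm{Sym}(4)/V_4$ induces $\gamma$.

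We now choose a prime $p$ and a soluble subgroup $M_0\le M$.

* If $q\ge4$, let $p\ne r$ be an odd prime dividing $|SL_2(q)|$, and let $M_0\in\mathrm{Syl}_p(M)$.
* If $q\le3$, let $p=3$ and $M_0=M$.

Put $\mathcal N_0=N_{\mathcal N}(M_0)$, choose $Q\in\mathrm{Syl}_2(\mathcal N_0\cap S)$, and take
$$H=M_0Q,\qquad\mathcal A=N_{\mathcal N_0}(H).$$
By the Frattini argument, $S\mathcal A=\mathrm{Aut}(S)$ and $H$ induces $V_4$ on the $K_i$. Apply Lemma 5.2 with $G_0=G$.

The image $\tilde U$ of $U$ in $\mathrm{Sym}(4)$ has order divisible by $3$ and is normalized by $V_4$. So it is $\mathrm{Alt}(4)$ or $\mathrm{Sym}(4)$, and
$$h(\tilde U)=h(\gamma(D))+1\ge d.$$
Hence $\tilde U^{[d-1]}\ge V_4$, and $U^{[d-1]}$ contains a $2$-element $a$ moving $K_1$. Choose $z\in M_0\cap K_1$ of order $p$. Then $[z,a]=z^{-1}z^a$ has order $p$, and lies in $U^{[d]}$ by Lemma 3.2(b). This finishes the proof unless $q\le3$ and $r=3$. In that case we show that $|U^{[d]}|$ is even.

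If $q=3$, then $[z,a]$ acts on $O_2(K_1)\cong Q_8$ as $z^{-1}$ does. Since $M$ normalizes $U^{[d]}$, that group contains $[O_2(K_1),z^{-1}]=O_2(K_1)$.

If $q=2$, then $\gamma$ is injective. So $h(\tilde U)=d+1$, and $U^{[d]}$ maps onto $V_4$.

This proves Proposition 3.3, and with it Theorem 3.1 and Theorem B. ∎
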